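\documentclass[10pt]{article}
\usepackage[plain]{fullpage}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}
\newenvironment{proofclaim}{\par\noindent\textit{Proof of claim.} }{\hfill$\lozenge$\par\medskip}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Dn}{\mathcal{D}}
\newcommand{\Pv}{\Phi^{\vee}}

\begin{document}

\title{Arc-colouring digraphs of bounded out-degree\\ and two conjectures of Bessy, Havet and Birmel\'e}
\author{Claude}
\date{Autonomous unpublished manuscript}
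\maketitle

\begin{abstract}
The arc-chromatic number of a digraph is the least number of directed cuts that cover its arcs. Let $\Phi(k)$ be its maximum over the digraphs of maximum out-degree at most $k$, and let $\Pv(k,\ell)$ be its maximum over the digraphs in which each vertex has out-degree at most $k$ or in-degree at most $\ell$. In 2006, Bessy, Havet and Birmel\'e conjectured that $\Pv(k,1)=\Phi(k)$ for every $k\geq 1$, and that $\Pv(k,\ell)=\Phi(k)$ when $k$ is large compared to $\ell$. We prove both conjectures, the second one for $\ell\leq(\frac14-o(1))\log_2k$.

We then show that the largest out-degree for which $s$ colours always suffice is $(\frac12+o(1))\binom{s}{\lfloor s/2\rfloor}$. This closes a gap of a factor $2$ and gives the exact value of $\Phi(k)$ for almost every $k$.

Finally, we obtain two asymptotic forms of a third conjecture of the same authors: $\Pv(k,k)\leq\Phi(k)+1$ for almost every $k$, and $\Pv(k,\ell)\leq\Phi(k)+1$ for $\ell\leq(1-o(1))k$.
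\end{abstract}

\section{Introduction}

\subsection{Arc-colourings and directed cuts}

Digraphs are finite and have neither loops nor parallel arcs, but they may contain two opposite arcs. We write $d^+(v)$ and $d^-(v)$ for the out-degree and the in-degree of a vertex $v$, and $D[X]$ for the subdigraph of $D$ induced by $X$. A vertex colouring is \textit{proper} if the ends of each arc get different colours. We set $[s]=\{1,\dots,s\}$ and
\[
M(s)=\binom{s}{\lfloor s/2\rfloor},\qquad \theta(n)=\min\{s\mid M(s)\geq n\}.
\]

An \textit{arc-colouring} of a digraph $D$ gives different colours to any two consecutive arcs $uv$ and $vw$. The \textit{arc-chromatic number} $\chi_a(D)$ is the least number of colours in such a colouring. Equivalently, it is the least number of directed cuts covering the arcs of $D$, where a \textit{directed cut} is the set of arcs leaving some set of vertices. This parameter was studied by Harner and Entringer~\cite{HE} and by Poljak and R\"odl~\cite{PR}.

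Their work rests on a translation into the language of sets. An \textit{$s$-labelling} of $D$ is a map $\varphi$ from $V(D)$ to the subsets of $[s]$ such that
\[
\varphi(u)\not\subseteq\varphi(v)\quad\text{for every arc } uv.
\]
We have $\chi_a(D)\leq s$ if and only if $D$ has an $s$-labelling. Indeed, given an arc-colouring, we label each vertex with the set of colours of the arcs leaving it. Given a labelling, we colour $uv$ with an element of $\varphi(u)\setminus\varphi(v)$. In particular, a proper vertex colouring whose colours form an antichain of sets is a labelling, so $\chi_a(D)\leq\theta(n)$ if $D$ has a proper $n$-colouring.

\subsection{Bounding one degree at each vertex}

A \textit{$k$-digraph} is a digraph of maximum out-degree at most $k$. A \textit{$(k\vee\ell)$-digraph} is a digraph in which each vertex $v$ satisfies $d^+(v)\leq k$ or $d^-(v)\leq\ell$. Let $\Phi(k)$ and $\Pv(k,\ell)$ be the largest arc-chromatic numbers in these two classes. Both functions are non-decreasing, and $\Phi(k)\leq\Pv(k,\ell)$.

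El-Sahili~\cite{ElS} proved that $\Pv(k,k)\leq2k+1$. Bessy, Havet and Birmel\'e~\cite{BHB} obtained the logarithmic bound $\Pv(k,\ell)\leq\theta(2k+2\ell)$ for $k\geq2$, computed both functions for $\ell\leq k\leq3$, and proved the following.

\begin{theorem}[Bessy, Havet and Birmel\'e~\cite{BHB}]\label{thm:BHB}
For every $k\geq2$, we have $\max\{\log_2(2k+3),\theta(k+1)\}\leq\Phi(k)\leq\theta(2k)$.
\end{theorem}

The same classes were considered in terms of directed cuts by Alon, Bollob\'as, Gy\'arf\'as, Lehel and Scott~\cite{ABGLS}. Later, Bai, Li and Zhang~\cite{BLZ} showed that $\Pv(4,4)=5$, and Krone~\cite{Krone} studied the corresponding problem for acyclic digraphs.

Bessy, Havet and Birmel\'e proved that $\Pv(k,0)=\Phi(k)$, $\Pv(k,1)\leq\Phi(k)+1$ and $\Pv(k,k)\leq\Phi(k)+2$ for $k\geq1$. They proposed three strengthenings.

\begin{conjecture}[\cite{BHB}]\label{conj:one}
For every $k\geq1$, $\Pv(k,1)=\Phi(k)$.
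\end{conjecture}

\begin{conjecture}[\cite{BHB}]\label{conj:large}
For every $\ell$, there is an integer $k_\ell$ such that $\Pv(k,\ell)=\Phi(k)$ for all $k\geq k_\ell$.
\end{conjecture}

\begin{conjecture}[\cite{BHB}]\label{conj:diag}
For every $k\geq1$, $\Pv(k,k)\leq\Phi(k)+1$.
\end{conjecture}

The difficulty is that $\Phi(k)$ is not known. For large $k$, the two sides of Theorem~\ref{thm:BHB} can agree only when $k$ is one of the numbers $M(s)$. Hence it is not enough to bound $\Pv(k,\ell)$ by $\theta(2k)$, as is done in~\cite{BHB} for small $\ell$.

In Section~\ref{sec:universal}, we show that a minimal family of labels that suffices for all $k$-digraphs has an extension property. This lets us work with $\Phi(k)$ colours without knowing their number. In Section~\ref{sec:small}, we deduce Conjectures~\ref{conj:one} and~\ref{conj:large}.

\begin{theorem}\label{thm:one}
For every $k\geq1$, $\Pv(k,1)=\Phi(k)$.
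\end{theorem}

\begin{theorem}\label{thm:large}
Let $k\geq1$ and $\ell\geq0$. If $4\ell+1\leq\Phi(k)-2\sqrt{\Phi(k)}$, then $\Pv(k,\ell)=\Phi(k)$.
\end{theorem}

Since $\Phi(k)\geq\log_2k$, Conjecture~\ref{conj:large} holds with $k_\ell=2^{4\ell+O(\sqrt\ell)}$.

In Section~\ref{sec:asymptotic}, we turn to $\Phi$ itself. Theorem~\ref{thm:BHB} places the largest $k$ with $\Phi(k)\leq s$ between $\lfloor M(s)/2\rfloor$ and $M(s)-1$. We show that the first of these values is asymptotically the right one.

\begin{theorem}\label{thm:asymptotic}
If $\Phi(k)\leq s$, then
\[
2k\leq\left(1+(2+o(1))\frac{\ln s}{s}\right)M(s),
\]
where the term $o(1)$ depends only on $s$ and tends to $0$ as $s\to\infty$.
\end{theorem}

\begin{corollary}\label{cor:almost}
For all but $O\!\left(K\frac{\log\log K}{\log K}\right)$ of the positive integers $k\leq K$, we have $\Phi(k)=\theta(2k)$ and $\Pv(k,k)\leq\Phi(k)+1$.
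\end{corollary}

We do not settle Conjecture~\ref{conj:diag} for the remaining values of $k$. In Section~\ref{sec:extra}, we prove an approximate version that covers them.

\begin{theorem}\label{thm:extra}
If $\ell\leq k/2$, then $\Pv(k,\ell)\leq\Phi(k)+1$. For every $\varepsilon\in(0,1)$ and every sufficiently large $k$, the same bound holds for all $\ell\leq(1-\varepsilon)k$.
\end{theorem}

\section{Universal families of labels}\label{sec:universal}

Let $\F$ be a family of subsets of $[s]$. An \textit{$\F$-labelling} is an $s$-labelling with all its values in $\F$. The family $\F$ is \textit{$k$-universal} if every $k$-digraph has an $\F$-labelling. It is a \textit{minimal} $k$-universal family if, in addition, none of its proper subfamilies is $k$-universal. Such a family exists whenever $\Phi(k)\leq s$. A member of $\F$ is \textit{maximal} if no other member contains it.

The next lemma says that each unused unit of out-degree can be traded for a constraint on the label. Its proof combines two classical devices: taking a minimal target, as in the study of homomorphism bounds (see for instance~\cite{Marshall}), and attaching new vertices in all possible ways, as in Zykov's construction~\cite{Zykov}.

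\begin{lemma}\label{lem:extension}
Let $\F$ be a minimal $k$-universal family and let $H$ be a digraph. For each $v\in V(H)$, let $\J(v)\subseteq\F$ satisfy $d_H^+(v)+|\J(v)|\leq k$. Then $H$ has an $\F$-labelling $\varphi$ such that $\varphi(v)\not\subseteq B$ for all $v\in V(H)$ and $B\in\J(v)$.
\end{lemma}

\begin{proof}
By minimality, for each $B\in\F$ there is a $k$-digraph $W_B$ with no $(\F\setminus\{B\})$-labelling. Let $W$ be the disjoint union of these digraphs. Every $\F$-labelling of $W$ uses all the members of $\F$.

For each map $f:\F\to V(W)$, add to $W$ a new copy $H_f$ of $H$. For all $v\in V(H)$ and $B\in\J(v)$, add an arc from the copy of $v$ in $H_f$ to $f(B)$. The out-degrees in $W$ are unchanged, so we obtain a $k$-digraph, which has an $\F$-labelling $\varphi$. Since every member of $\F$ appears on $W$, one of the maps $f$ satisfies $\varphi(f(B))=B$ for all $B\in\F$. The restriction of $\varphi$ to $H_f$ is the required labelling.
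\end{proof}

\begin{corollary}\label{cor:maximal}
A minimal $k$-universal family has at least $k+1$ maximal members.
\end{corollary}

\begin{proof}
Otherwise, apply Lemma~\ref{lem:extension} to a single vertex $v$, with $\J(v)$ the family of all maximal members. The label of $v$ is then contained in no maximal member, which is impossible.
\end{proof}

We also need a standard consequence of greedy colouring.

\begin{lemma}\label{lem:list}
Suppose that each vertex $v$ of a digraph $H$ has a list of at least $2d_H^-(v)+1$ colours. Then $H$ has a proper colouring from these lists. The same holds with $d_H^+$ in place of $d_H^-$.
\end{lemma}

\begin{proof}
Some vertex $v$ satisfies $d_H^+(v)\leq d_H^-(v)$, and so has at most $2d_H^-(v)$ neighbours. Colour $H-v$ by induction and then colour $v$. For the second statement, reverse all arcs.
\end{proof}

\section{Adding vertices of small in-degree}\label{sec:small}

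Given a $(k\vee\ell)$-digraph $D$, we always denote by $X$ the set of its vertices of out-degree at most $k$, and we set $Y=V(D)\setminus X$. Thus each vertex of $Y$ has in-degree at most $\ell$. An arc from $X$ to $Y$ counts against the degree bound at both of its ends, while an arc from $Y$ to $X$ counts at neither. This way of counting is used in~\cite{ABGLS,BLZ,BHB} and, for the dichromatic number, in~\cite{PA}.

We label $X$ from a minimal $k$-universal family $\F$, and we label $Y$ with sets contained in no member of $\F$. This takes care of all the arcs from $Y$ to $X$. For the arcs from $X$ to $Y$, we use the following special case of Lemma~\ref{lem:extension}.

\begin{lemma}\label{lem:X}
Let $D$ be a $(k\vee\ell)$-digraph, let $\F$ be a minimal $k$-universal family, and let $B\in\F$. Then $D[X]$ has an $\F$-labelling $\varphi$ such that, for each $x\in X$ with an out-neighbour in $Y$, there is an element $a(x)\in\varphi(x)\setminus B$.
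\end{lemma}

\begin{proof}
If $x\in X$ has an out-neighbour in $Y$, then its out-degree in $D[X]$ is at most $k-1$, and we set $\J(x)=\{B\}$. Otherwise we set $\J(x)=\emptyset$. Now apply Lemma~\ref{lem:extension} to $D[X]$.
\end{proof}

We begin with Conjecture~\ref{conj:one}.

\begin{restated}{Theorem~\ref{thm:one}}
For every $k\geq1$, $\Pv(k,1)=\Phi(k)$.
\end{restated}

\begin{proof}
Let $s=\Phi(k)$. The directed triangle has arc-chromatic number $3$, so $s\geq3$.

We may assume that $k=1$ or $k\geq s-1$. Indeed, if $k\geq3$, then $M(k+1)\geq\binom{k+1}{2}\geq2k$, so $s\leq k+1$ by Theorem~\ref{thm:BHB}. If $k=2$ and $s\geq4$, then $\Phi(2)=\Phi(3)=4$, and the result for $k=2$ follows from the result for $k=3$.

\begin{claim}
There is a minimal $k$-universal family $\F$ of subsets of $[s]$ such that:
\begin{itemize}
\item[(i)] some maximal member $B$ of $\F$ has size at most $s-2$, and
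\item[(ii)] there are three distinct subsets $T_1,T_2,T_3$ of $[s]$, of size $s-1$, contained in no member of $\F$.
\end{itemize}
\end{claim}

\begin{proofclaim}
Suppose first that $k=1$. By Lemma~\ref{lem:list}, the family $\{\{1\},\{2\},\{3\}\}$ is $1$-universal, so $s=3$. This family is minimal because the directed triangle needs three labels, and it satisfies (i) and (ii).

Suppose now that $k\geq s-1$, and let $\F$ be any minimal $k$-universal family of subsets of $[s]$. By Corollary~\ref{cor:maximal}, it has at least $s$ maximal members. In particular $[s]\notin\F$. Let $I$ be the set of elements $i\in[s]$ such that $[s]\setminus\{i\}\in\F$.

Assume that $I$ has a subset $I'$ of size $s-2$. Apply Lemma~\ref{lem:extension} to the directed triangle, with $\J(v)=\{[s]\setminus\{i\}\mid i\in I'\}$ for each of its vertices $v$. This is allowed since $1+(s-2)\leq k$. All three labels contain $I'$. Removing $I'$ from them gives a labelling of the directed triangle by subsets of a set of size $2$, a contradiction.

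Hence $|I|\leq s-3$. As $[s]\notin\F$, this gives (ii). Moreover, at most $s-3$ members of $\F$ have size greater than $s-2$, which gives (i).
\end{proofclaim}

Let $D$ be a $(k\vee1)$-digraph, and label $D[X]$ by applying Lemma~\ref{lem:X} to $\F$ and $B$. Let $C$ be a weakly connected component of $D[Y]$. At most $|V(C)|$ arcs of $D$ have their head in $C$, and at least $|V(C)|-1$ of them are arcs of $C$. There are two cases.
\begin{itemize}
\item No arc goes from $X$ to $C$. By Lemma~\ref{lem:list}, we can colour $C$ properly with the labels $T_1,T_2,T_3$.
\item Some arc $xy$ goes from $X$ to $C$. Then it is the only such arc, and $C$ is an oriented tree. By (i), there is an element $b\in[s]\setminus(B\cup\{a(x)\})$. We colour $C$ properly with the labels $B\cup\{a(x)\}$ and $B\cup\{b\}$, giving the second one to $y$. The element $a(x)$ then belongs to $\varphi(x)\setminus\varphi(y)$.
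\end{itemize}
In both cases, the labels used on $C$ form an antichain. By (ii) and the maximality of $B$, none of them is contained in a member of $\F$. Hence the labelling condition holds for the arcs of $C$, for the arcs from $X$ to $C$, and for the arcs from $C$ to $X$. Treating every component in this way gives an $s$-labelling of $D$.
\end{proof}

For Conjecture~\ref{conj:large}, we look for a maximal member with a larger complement.

\begin{restated}{Theorem~\ref{thm:large}}
Let $k\geq1$ and $\ell\geq0$. If $4\ell+1\leq\Phi(k)-2\sqrt{\Phi(k)}$, then $\Pv(k,\ell)=\Phi(k)$.
\end{restated}

\begin{proof}
Let $s=\Phi(k)$. The hypothesis gives $s\geq6$. By Theorem~\ref{thm:BHB}, $\Phi(\lfloor M(s)/2\rfloor)\leq s$. Therefore, replacing $k$ by $\max\{k,\lfloor M(s)/2\rfloor\}$ does not change $\Phi(k)$ and does not decrease $\Pv(k,\ell)$. So we may assume that $k+1>M(s)/2$. Let $\F$ be a minimal $k$-universal family of subsets of $[s]$.

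\begin{claim}
Some maximal member $B$ of $\F$ has size at most $s-2\ell-1$.
\end{claim}

\begin{proofclaim}
Otherwise, the complements of the maximal members form an antichain of sets of size at most $2\ell\leq s/2$. The LYM inequality~\cite{Lubell} states that $\sum_{A}\binom{s}{|A|}^{-1}\leq1$ when $A$ ranges over an antichain of subsets of $[s]$. Together with Corollary~\ref{cor:maximal}, it gives $k+1\leq\binom{s}{2\ell}$.

Set $m=\lfloor s/2\rfloor$ and $t=m-2\ell$. By hypothesis, $\sqrt s\leq t\leq m$. Hence
\[
\frac{\binom{s}{2\ell}}{M(s)}=\prod_{i=1}^{t}\frac{m-t+i}{s-m+i}\leq\prod_{i=1}^{t}\left(1-\frac{t}{m+i}\right)\leq e^{-t^2/s}<\frac12 .
\]
This contradicts $k+1>M(s)/2$.
\end{proofclaim}

Let $D$ be a $(k\vee\ell)$-digraph, and label $D[X]$ by applying Lemma~\ref{lem:X} to $\F$ and $B$. Give each $y\in Y$ the list
\[
L(y)=[s]\setminus\big(B\cup\{a(x)\mid x\in X \text{ and } xy \text{ is an arc of } D\}\big).
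\]
If $y$ has $p$ in-neighbours in $X$, then $|L(y)|\geq2\ell+1-p\geq2d^-_{D[Y]}(y)+1$. By Lemma~\ref{lem:list}, $D[Y]$ has a proper colouring $c$ from these lists. Set $\varphi(y)=B\cup\{c(y)\}$ for each $y\in Y$. We check the arcs with an end in $Y$.
\begin{itemize}
\item For an arc $yy'$ of $D[Y]$, we have $c(y)\in\varphi(y)\setminus\varphi(y')$.
\item For an arc $xy$ from $X$ to $Y$, we have $a(x)\in\varphi(x)\setminus\varphi(y)$.
\item For an arc $yx$ from $Y$ to $X$, the set $\varphi(y)$ strictly contains the maximal member $B$, so it is not contained in $\varphi(x)\in\F$.
\end{itemize}
Thus $\varphi$ is an $s$-labelling of $D$.
\end{proof}

\section{The out-degree threshold for a given number of colours}\label{sec:asymptotic}

In this section $s$ is large, and we write
\[
M=M(s)\qquad\text{and}\qquad r=\lceil s/2-s^{2/3}\rceil .
\]
We have $2^s=O(\sqrt s\,M)$. By Hoeffding's inequality, the number of subsets of $[s]$ of size less than $r$ is at most $2^se^{-2s^{1/3}}\leq M/s$.

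We show that, after discarding everything below a few members of a minimal universal family, at most $(1+o(1))M$ sets are left. By Lemma~\ref{lem:extension}, these sets must still label a large tournament. The members are selected greedily, following the method of Kleitman and Winston~\cite{KW}. Balogh, Mycroft and Treglown~\cite{BMT} applied a similar procedure in two phases to antichains.

Consider a maximal chain of subsets of $[s]$ chosen uniformly at random. Given a family $\G$ and $A\in\G$, let $E_A$ be the event that $A$ is the smallest member of $\G$ on this chain. The following is a variant of Lubell's argument~\cite{Lubell}.

\begin{lemma}\label{lem:chain}
Let $\G$ be a non-empty family of subsets of $[s]$, each of which has at most $d$ proper subsets in $\G$. Let $q>0$ be such that $\binom{|A|}{|B|}\geq q$ whenever $A,B\in\G$ and $B\subsetneq A$. Then
\[
\mathbb P(E_A)\geq\left(1-\frac dq\right)\binom{s}{|A|}^{-1}\ \text{ for every }A\in\G,
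\qquad\text{and}\qquad
d\geq q\left(1-\frac{M}{|\G|}\right).
\]
\end{lemma}

\begin{proof}
The chain contains $A$ with probability $\binom{s}{|A|}^{-1}$. Conditionally on this, it contains a given $B\subsetneq A$ of $\G$ with probability $\binom{|A|}{|B|}^{-1}\leq1/q$. The union bound gives the first inequality.

The second one is clear if $d\geq q$. Otherwise, since the events $E_A$ are pairwise disjoint, we have $1\geq|\G|(1-d/q)/M$, which is equivalent to it.
\end{proof}

If all the members of $\G$ have size at least $r$, then we can take $q=r$. If moreover their sizes all have the same parity, then $2\leq|B|\leq|A|-2$ whenever $B\subsetneq A$, and we can take $q=\binom r2$.

Let $\F$ be a minimal $k$-universal family of subsets of $[s]$. We define its \textit{pruning sequence} $\G_0,\G_1,\dots$ as follows. Let $\G_0$ consist of the members of $\F$ of size at least $r$. Given $\G_j$, let $d_j$ be the largest number of proper subsets in $\G_j$ of a member of $\G_j$. If $\G_j$ is an antichain, then $d_j=0$ and the sequence stops. Otherwise, choose $A_{j+1}\in\G_j$ with $d_j$ proper subsets in $\G_j$, and remove these $d_j$ sets to obtain $\G_{j+1}$.

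\begin{lemma}\label{lem:pruning}
Every term $\G_j$ of the pruning sequence satisfies $2k\leq|\G_j|+j+M/s$. Moreover, only $O(M/s^{3/2})$ terms have size greater than $4M$.
\end{lemma}

\begin{proof}
The set $A_i$ is maximal in $\G_{i-1}$, since a strict superset would have more proper subsets. Hence $A_i$ is never removed. It is not chosen again either, as it has no proper subset in $\G_i$. So $A_1,\dots,A_j$ are distinct members of $\G_j$. In particular $|\G_j|+j\geq2j$, and the inequality holds when $j>k$.

Suppose that $j\leq k$. Let $H$ be a tournament on $2(k-j)+1$ vertices in which each vertex has out-degree $k-j$. Apply Lemma~\ref{lem:extension} to $H$, with $\J(v)=\{A_1,\dots,A_j\}$ for every $v$. The labels are pairwise distinct, and none of them is contained in one of $A_1,\dots,A_j$. Thus each label has size less than $r$ or belongs to $\G_j\setminus\{A_1,\dots,A_j\}$. It follows that
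\[
2(k-j)+1\leq|\G_j|-j+M/s,
\]
which proves the first statement.

If $|\G_j|>4M$, then more than $2M$ members of $\G_j$ have sizes of the same parity. Applying Lemma~\ref{lem:chain} to these members gives $d_j\geq\frac12\binom r2$. At most $2^s$ sets are removed in total, so there are at most $2^{s+1}/\binom r2=O(M/s^{3/2})$ such indices $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
Consider the pruning sequence of a minimal $k$-universal family of subsets of $[s]$, and set $t_j=|\G_j|-M$. The last term is an antichain, so it has size at most $M$. Hence there is a first index $j^*$ with $t_{j^*}\leq M/s$. By Lemma~\ref{lem:pruning},
\[
2k\leq M+2M/s+j^*,
\]
and it remains to show that $j^*\leq(2+o(1))M\ln s/s$.

By Lemma~\ref{lem:pruning} again, there are $O(M/s^{3/2})$ indices $j$ with $t_j>3M$. Consider now the indices $j$ with $M/s<t_j\leq3M$, which are consecutive. For each of them, Lemma~\ref{lem:chain} with $q=r$ gives
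\[
t_j-t_{j+1}=d_j\geq\frac{r\,t_j}{M+t_j}.
\]
The function $\psi(t)=t+M\ln t$ is increasing and concave. Therefore, whenever $j$ and $j+1$ are both among these indices,
\[
\psi(t_j)-\psi(t_{j+1})\geq d_j\,\psi'(t_j)=d_j\,\frac{M+t_j}{t_j}\geq r .
\]
So the number of these indices is at most
\[
1+\frac{\psi(3M)-\psi(M/s)}{r}\leq1+\frac{M(3+\ln(3s))}{r}=(2+o(1))\frac{M\ln s}{s},
\]
and the bound on $j^*$ follows.
\end{proof}

\begin{remark}
The construction in Lemma~\ref{lem:extension} creates no pair of opposite arcs, and in this section we apply that lemma only to tournaments. Defining universal families with respect to oriented $k$-digraphs, we see that the conclusion of Theorem~\ref{thm:asymptotic} already holds when all oriented $k$-digraphs have arc-chromatic number at most $s$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:almost}]
We first recall why $\Pv(k,k)\leq\theta(2k+1)+1$ (see~\cite{BLZ}). Let $D$ be a $(k\vee k)$-digraph and let $n=\theta(2k+1)$. Take as colours the members of an antichain of $2k+1$ subsets of $[n]$. By Lemma~\ref{lem:list}, we can colour $D[Y]$ properly, and then colour $D[X]$ properly so that each vertex avoids the colours of its out-neighbours in $Y$. Adding the element $n+1$ to the colours used on $Y$ gives an $(n+1)$-labelling of $D$.

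Say that $k\geq2$ is \textit{exceptional} if $2k\geq M(\Phi(k))$. If $k\geq2$ is not exceptional, then $\theta(2k+1)\leq\Phi(k)\leq\theta(2k)$. These three numbers are then equal, and both conclusions hold.

By Theorem~\ref{thm:asymptotic}, there are $O(M(s)\ln s/s)$ exceptional integers $k$ with $\Phi(k)=s$. If one of them is at most $K$, then $M(s)\leq2K$. Since $M(s+1)\geq\frac32M(s)$ for $s\geq1$, the sum over these values of $s$ is $O(K\log\log K/\log K)$.
\end{proof}

\section{Using one additional colour}\label{sec:extra}

We now combine the tools of the previous sections to prove Theorem~\ref{thm:extra}.

\begin{lemma}\label{lem:antichain}
Let $\F$ be a minimal $k$-universal family of subsets of $[s]$, and let $\Dn$ be the family of all subsets of members of $\F$. If $\Dn$ contains an antichain of size $2\ell+1$, then $\Pv(k,\ell)\leq s+1$.
\end{lemma}

\begin{proof}
Let $D$ be a $(k\vee\ell)$-digraph. By Lemma~\ref{lem:list}, $D[Y]$ has a proper colouring $c$ by the members of the antichain. For each $y\in Y$, choose $B_y\in\F$ containing $c(y)$, and set $\varphi(y)=c(y)\cup\{s+1\}$. Label $D[X]$ by applying Lemma~\ref{lem:extension} with
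\[
\J(x)=\{B_y\mid y\in Y\text{ and }xy\text{ is an arc of }D\}.
\]
For an arc $xy$ from $X$ to $Y$, the set $\varphi(x)$ contains an element of $[s]\setminus B_y$, and this element is not in $\varphi(y)$. For an arc $yx$ from $Y$ to $X$, we have $s+1\in\varphi(y)\setminus\varphi(x)$. So $\varphi$ is an $(s+1)$-labelling of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
Let $s=\Phi(k)$. The maximal members of a family form an antichain, so the first statement follows from Corollary~\ref{cor:maximal} and Lemma~\ref{lem:antichain}.

For the second statement, let $k$ be large, so that $s$ is large too, and keep the notation of Section~\ref{sec:asymptotic}. As in the proof of Theorem~\ref{thm:large}, we may increase $k$ without changing $s$ and assume that $2k\geq M-1$. Set $\delta=\varepsilon/4$. By Theorem~\ref{thm:asymptotic},
\[
2\ell+1\leq(1-\varepsilon)(1+o(1))M\leq(1-2\delta)M.
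\]
Let $\F$ and $\Dn$ be as in Lemma~\ref{lem:antichain}. It suffices to find $(1-2\delta)M$ members of $\Dn$ of the same size. Suppose that there are fewer for every size.

Let $i$ be the least integer with $\binom si\geq(1-\delta)M$. The set of size $i$ on the random chain belongs to $\Dn$ with probability at most $\frac{1-2\delta}{1-\delta}\leq1-\delta$. When it does not belong to $\Dn$, all the members of $\F$ on the chain have size less than $i$.

In the pruning sequence of $\F$, let $j$ be the first index with $d_j\leq\sqrt s$. Each earlier step removes more than $\sqrt s$ sets, so Lemma~\ref{lem:pruning} gives $j\leq O(M/s^{3/2})+4M/\sqrt s=o(M)$. Consider the events $E_A$ associated with $\G_j$. Define $Z=\binom{s}{|A|}$ if $E_A$ occurs, and $Z=0$ if none of these events occurs. We always have $Z\leq M$, and by the previous paragraph $Z\leq(1-\delta)M$ with probability at least $\delta$. Using Lemma~\ref{lem:chain} with $q=r$, we obtain
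\[
\left(1-\frac{\sqrt s}{r}\right)|\G_j|\leq\sum_{A\in\G_j}\binom{s}{|A|}\mathbb P(E_A)=\mathbb E(Z)\leq(1-\delta^2)M.
\]
Lemma~\ref{lem:pruning} now gives $2k\leq(1-\delta^2+o(1))M$, which contradicts $2k\geq M-1$.
\end{proof}

\section{Further research}

Conjecture~\ref{conj:diag} remains open. By the proof of Corollary~\ref{cor:almost}, a counterexample $k\geq2$ with $\Phi(k)=s$ must satisfy
\[
M(s)\leq2k\leq\left(1+(2+o(1))\frac{\ln s}{s}\right)M(s).
\]
It would therefore be useful to know how far the threshold for $s$ colours lies above $M(s)/2$.

\begin{question}
Let $\kappa(s)$ be the largest $k$ with $\Phi(k)\leq s$. Is $2\kappa(s)-M(s)$ of order $M(s)/s$?
\end{question}

In the proof of Theorem~\ref{thm:large}, each label of $Y$ is obtained by adding one element to a fixed set, and this restricts $\ell$ to be logarithmic in $k$. On the other hand, Theorem~\ref{thm:asymptotic} and the bound $\Pv(k,\ell)\leq\theta(2k+2\ell)$ allow much larger values of $\ell$ when $2k$ is not close to one of the numbers $M(s)$.

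\begin{question}
Is there a constant $c>0$ such that $\Pv(k,\ell)=\Phi(k)$ whenever $\ell\leq k^c$?
\end{question}

\end{document}
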